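\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Research Question}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\Z}{\mathbb{Z}}

\title{A Simpler Offline Algorithm for Dynamic All-Pairs\\ Shortest Paths in Planar Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dynamic distance oracle for a planar digraph has to report exact distances while the edge weights change.

Das, Probst Gutenberg and Wulff-Nilsen [SODA'22] achieved $\Ot(\sqrt n)$ worst-case update and query time, deterministically, when the updates are known in advance or only decrease weights. They maintain dense distance graphs (DDGs), and find the entries affected by an update by tracing shortest paths through the embedding.

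We give a simpler proof of their result, in which no shortest path is ever stored or traced. The amounts by which an update improves the entries of a DDG form a matrix made of Monge blocks. Its row maxima and row minima, followed by binary search, locate every entry that changes.
\end{abstract}

\section{Introduction}

The planar dynamic All-Pairs Shortest Paths (APSP) problem concerns an $n$-vertex digraph $G$ with a fixed planar embedding and changing positive weights. An update sets one weight, and a query asks for the current distance $d_G(s,t)$. The classical solution spends $\Ot(n^{2/3})$ time on either operation\footnote{The notation $\Ot$ suppresses factors polylogarithmic in $n$.} \cite{FR,Klein}. Das, Probst Gutenberg and Wulff-Nilsen \cite{DPW} reduced this to $\Ot(\sqrt n)$ for offline updates and for online weight decreases. Both solutions cut $G$ into pieces with small boundaries.

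\begin{definition}[Piece, DDG]
A \emph{piece} $P$ is an edge-induced subgraph of $G$. Its \emph{boundary} $\partial P$ is the set of its vertices that are incident to an edge outside $P$. If $P$ is a single edge, we put both endpoints in $\partial P$. The \emph{dense distance graph} (DDG) of $P$ is the matrix $(d_P(a,b))_{a,b\in\partial P}$, viewed as a complete digraph on $\partial P$.
\end{definition}

\begin{definition}[Capped Recursive Decomposition, cf.~\cite{DPW}]
For $1\le r\le n$, an \emph{$r$-capped recursive decomposition} of $G$ is a forest $\mathcal R$ of pieces, of depth $O(\log n)$. The roots partition the edges of $G$, each inner piece is partitioned by its $O(1)$ children, and the leaves are single edges. With $r_i=\lceil r/2^i\rceil$, there are $O(n/r_i)$ pieces at depth $i$. Each has $O(r_i)$ vertices and $O(\sqrt{r_i})$ boundary vertices, and the latter lie on $O(1)$ faces of the piece, called its \emph{holes}.
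\end{definition}

Such a decomposition can be computed in $\Ot(n)$ time \cite{KMS}. DDGs are useful because they can be searched without reading most of their entries. A matrix $M$ is \emph{Monge} if
\[
M(i,j)+M(i',j')\le M(i,j')+M(i',j)\qquad\text{whenever } i<i' \text{ and } j<j'.
\]
A \emph{Monge block} is a submatrix $I\times J$ together with orders on $I$ and $J$ that make it Monge. Its \emph{size} is $|I|+|J|$.

\begin{theorem}[FR-Dijkstra, see \cite{FR,KMNS}]\label{thm:FR}
Let the arcs of a digraph with positive weights be given as a union of Monge blocks of total size $k$, with $\Ot(1)$-time access to each entry. Then the distances from a given vertex can be computed deterministically in $\Ot(k)$ time.
\end{theorem}

The task is therefore to maintain the DDGs. One weight decrease can change $\Omega(|\partial P|^2)$ entries. Das et al.\ observed that in each row the changed entries form $O(1)$ intervals, so the change has a short description. The hard part of their proof is \emph{finding} these intervals. They compute right-most shortest paths, and they test whether the updated edge lies in the region between two shortest paths. That test locates the vertex where two paths diverge, using stored shortest path trees, level-ancestor queries and a recursion through $\mathcal R$.

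\begin{question}
Can a DDG be updated by looking only at distances, and never at the paths that realize them?
\end{question}

\section{Contributions}

We show that it can, and obtain a simpler proof of both main theorems of \cite{DPW}. In the \emph{offline} setting the updates are known in advance, while queries still arrive online.

\begin{theorem}[\cite{DPW}]\label{thm:APSP}
Offline planar dynamic APSP has a deterministic data structure with $\Ot(n)$ preprocessing time and $\Ot(\sqrt n)$ worst-case update and query time. The same bounds hold online if all updates are weight decreases.
\end{theorem}

\begin{remark}\label{rem:tradeoff}
We also recover the trade-off of \cite{DPW}: for every $\delta\in[0,\frac12]$, updates can take $\Ot(n^{\delta})$ time and queries $\Ot(n^{1-\delta})$ time.
\end{remark}

\begin{theorem}[\cite{DPW}]\label{thm:DDG}
Given an $r$-capped recursive decomposition $\mathcal R$ of $G$, the DDGs of all pieces of $\mathcal R$ can be maintained offline, deterministically, with $\Ot(n)$ preprocessing time, $\Ot(\sqrt r)$ worst-case update time, and $O(\log n)$ time to read an entry. The same bounds hold online if all updates are weight decreases.
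\end{theorem}

Section~\ref{sec:inc} treats weight decreases and APSP queries. Appendix~\ref{app:offline} contains the routine step to the offline setting.

\paragraph{Conceptual Contribution.}
We keep the outer frame of \cite{DPW}: compute distances to and from the updated edge, record the improved intervals in each row, and answer a query from the last update that improved it. We replace the geometric core.
\begin{itemize}
\item An interval on a cycle can be found by binary search once one member and one non-member are known. The column that \emph{gains most} from the update is a member if any column is, and the column that \emph{gains least} is a non-member if any column is. The matrix of gains is the old DDG minus a row term and a column term. It thus has the same Monge blocks, and ordinary matrix searching finds both columns for all rows at once. This step replaces the region test, and we have not seen it used for this problem.
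\item The Monge blocks can be read off the DDG itself. We append to each weight a few integers that count crossings with fixed curves between holes. Additions carry these integers along, so nothing topological has to be maintained.
\end{itemize}
The proof thus needs no right-most paths, shortest path trees, level ancestors, unique shortest paths, or general persistence transformation. It uses FR-Dijkstra unmodified, whereas \cite{DPW} extends it to handle several holes. We do not optimize the logarithmic factors in $\Ot$.

\section{Related Work}

\paragraph{Dynamic Planar Graphs.}
Abboud and Dahlgaard \cite{AD} showed that the exponent $1/2$ is optimal under the APSP conjecture, even offline. Karczmarz and W{\l}odarczyk \cite{KW} recently went below this exponent for offline reachability. They also report that a refutation of the conjecture has been announced. Nothing here depends on it.

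\paragraph{Distances Between Two Holes.}
Mozes and Wulff-Nilsen \cite{MW} obtain Monge matrices by cutting a piece along shortest paths, which depend on the weights. Karczmarz \cite[Section~6.6]{Kar} uses a bounded range of crossing numbers and partial Monge matrices of lifted distances. Najar and Zabokritskiy \cite[Lemma~S2.3]{NZ} use the universal cover of an annulus to split the distances between two holes into at most three Monge bands. Lemma~\ref{lem:blocks} is a version of these results, and we prove it in full. Lexicographic weights with topological coordinates appear in the work of Erickson, Fox and Lkhamsuren \cite{EFL}.

\paragraph{Offline Algorithms.}
Turning a worst-case incremental structure into an offline one by a hierarchy of time intervals is a known technique; see \cite{DPW,KMuS,PR}. Appendix~\ref{app:offline} gives a schedule with the bounds we need.

\section{Preliminaries}

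As in \cite{DPW}, the graph $G$ is embedded and triangulated, and arithmetic on weights and time indices takes constant time. Each edge carries two opposite \emph{arcs} with weights in $(0,\infty]$. Arcs absent from the input, including those added to triangulate it, have weight $\infty$. An update concerns one arc. We call a data structure \emph{fully persistent} if an update can be applied to any version, creating a new version and leaving the old ones usable.

Besides the decomposition and Theorem~\ref{thm:FR}, we use one classical algorithm.

\begin{theorem}[SMAWK \cite{SMAWK}]\label{thm:SMAWK}
A minimum entry in every row of a $p\times q$ Monge matrix can be found with $O(p+q)$ entry evaluations, comparisons and other steps.
\end{theorem}

The same holds for maxima, since negating a Monge matrix and reversing its columns gives a Monge matrix. Theorems~\ref{thm:FR} and~\ref{thm:SMAWK} hold for entries in any totally ordered abelian group with $\Ot(1)$-time operations. For SMAWK this is because it only compares entries. For FR-Dijkstra, Appendix~\ref{app:FR} recalls the standard proof in that generality.

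Planarity enters through the following consequence of the Jordan curve theorem.

\begin{fact}\label{fact:cross}
Let a graph be drawn without crossings in a disc. Suppose that distinct vertices $z_1,z_2,z_3,z_4$ are joined to the rim, in this cyclic order, by disjoint curves that avoid the rest of the drawing. (For example, they occur in this order around a face.) Then every connected subgraph containing $z_1,z_3$ shares a vertex with every connected subgraph containing $z_2,z_4$.
\end{fact}

If an $s$--$t$ walk and an $s'$--$t'$ walk share a vertex, then \emph{swapping tails} there gives an $s$--$t'$ walk and an $s'$--$t$ walk of the same total weight.

\section{Online Incremental DDG}\label{sec:inc}

\begin{theorem}\label{thm:inc}
Given $G$ and an $r$-capped recursive decomposition $\mathcal R$, there is a deterministic, fully persistent data structure for the DDGs of all pieces of $\mathcal R$. It is built in $\Ot(n)$ time, processes a weight decrease in $\Ot(\sqrt r)$ time, returns a DDG entry in $O(\log n)$ time, and returns any distance $d_G(s,t)$ in $\Ot(n/\sqrt r)$ time. All bounds are worst-case.
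\end{theorem}

\subsection{The Data Structure}

\paragraph{Holes and Cuts.}
We describe the structure for connected pieces.\footnote{In a disconnected piece, each component has its share of $\partial P$ on $O(1)$ of its own faces. Holes, cuts, blocks and rows are then defined for each component separately, and an update concerns only the component containing the arc. Entries between different components are always infinite and are omitted.} Assign each vertex of $\partial P$ to one of its occurrences on one hole. We identify a hole with the cyclic list of vertices assigned to it, and discard empty holes.

For each ordered pair $A\ne B$ of holes of $P$, fix a simple path from $A$ to $B$ in the dual of $P$. View $P$ on the sphere and remove a small disc from each of the two faces, leaving an annulus. Draw the dual path as a curve from one rim to the other, called the \emph{cut} of $(A,B)$. Join the vertices of $A$ and $B$ to their rims by disjoint spokes inside the two faces, avoiding the cut. Slicing along the cut turns the annulus into a rectangle. From left to right, the spokes on its top side lead to $A=(a_0,\dots,a_{p-1})$, and those on its bottom side to $B=(b_0,\dots,b_{q-1})$.

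The \emph{crossing number} of an arc of $P$ is $+1$ if it leaves the rectangle on the right, $-1$ if it leaves on the left, and $0$ otherwise. That of a walk is the sum over its arcs. None of this depends on the weights, and it is computed for all pieces in $\Ot(n)$ time.

\paragraph{Weights that Count Crossings.}
Number the holes of each piece. Replace the weight $w(e)$ of each arc by the vector
\[
(0,\,w(e),\,\chi(e))\quad\text{if } w(e)<\infty,\qquad\qquad (1,\,0,\,\chi(e))\quad\text{if } w(e)=\infty .
\]
Here $\chi(e)$ has one coordinate for each depth $i$ and each pair $(\alpha,\beta)$ of hole numbers. It holds the crossing number of $e$ for the cut from hole $\alpha$ to hole $\beta$ of the depth-$i$ piece containing $e$, or $0$ if there is no such cut. Vectors are added coordinatewise and compared lexicographically, in $O(\log n)$ time.

From now on all weights and distances are such vectors. Every arc has positive weight, and a decrease of $w(e)$ is a decrease of its vector. The original distance is the second coordinate of the new one if the first coordinate is $0$, and is $\infty$ otherwise. Moreover, $d_P(a,b)$ displays, for every cut of $P$, the crossing number of a shortest $a$--$b$ path in $P$. This is what makes the next lemma possible.

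\begin{lemma}\label{lem:blocks}
Given $\Ot(1)$-time access to the entries of the DDG of $P$, we can partition it in $\Ot(|\partial P|)$ time into Monge blocks of total size $\Ot(|\partial P|)$, each having all its columns on one hole.
\end{lemma}

We first build the data structure from this lemma, and prove the lemma afterwards.

\paragraph{Computing Distances.}
One routine serves for initialization, updates and APSP queries.

\begin{lemma}\label{lem:dist}
Let $H$ be the union of edge-disjoint pieces $Q_1,\dots,Q_m$ of $\mathcal R$ whose DDG entries can be read in $\Ot(1)$ time, and let $s\in T=\bigcup_i\partial Q_i$. Then $d_H(s,z)$ and $d_H(z,s)$ can be computed for all $z\in T$ in $\Ot(\sum_i|\partial Q_i|)$ time.
\end{lemma}
\begin{proof}
A vertex in two of the pieces is a boundary vertex of both. So a path between vertices of $T$ splits into boundary-to-boundary paths of single pieces, and the union of the DDGs preserves distances on $T$. Partition each DDG by Lemma~\ref{lem:blocks}, whose proof makes each diagonal entry a block of its own, and drop these blocks. Apply Theorem~\ref{thm:FR} to the other blocks, and then to their transposes.
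\end{proof}

\paragraph{Initialization.}
We compute the initial DDGs explicitly, bottom-up. Leaves are trivial. For an inner piece $P$, apply Lemma~\ref{lem:dist} to its children once for each $s\in\partial P$. Depth $i$ costs $\Ot(\sqrt{r_i}\cdot n/\sqrt{r_{i+1}})=\Ot(n)$ time in total.

List $\partial P$ hole by hole, each hole in cyclic order. Each row $a\in\partial P$ gets a \emph{row tree}: a balanced binary tree of fixed shape whose leaves are this list. A node can hold one \emph{mark}, which points to a past update. Initially there are no marks.

\paragraph{Updates.}
Suppose the weight of $e=(u,v)$ drops to $\omega$. We treat each of the $O(\log n)$ pieces $P$ containing $e$ separately, reading only the version before the update. Write $d$ for the old distances in $P$. For $a,b\in\partial P$ put
\[
x(a)=d(a,u)+\omega,\qquad y(b)=d(v,b),\qquad g(a,b)=d(a,b)-x(a)-y(b).
\]
A new shortest path uses $e$ at most once, so the new distance from $a$ to $b$ is
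\begin{equation}\label{eq:update}
\min\{d(a,b),\ x(a)+y(b)\}.
\end{equation}
Thus row $a$ changes exactly on the set $S_a=\{b\in\partial P: g(a,b)>0\}$ of columns with positive \emph{gain}. The update has three steps.
\begin{enumerate}
\item Compute the arrays $x$ and $y$, and store them with a time stamp. To do so, apply Lemma~\ref{lem:dist} to the leaf containing $e$ and the maximal pieces below $P$ that do not contain $e$. These $O(\log n)$ pieces partition $P$, and their boundaries include $u$, $v$ and $\partial P$. This takes $\Ot(\sqrt r)$ time.
\item Find every $S_a$ as a union of $O(1)$ intervals. Lemma~\ref{lem:find} below does this in $\Ot(\sqrt r)$ time.
\item In each row tree, cover $S_a$ exactly by $O(\log n)$ subtrees and mark their roots with this update, overwriting older marks there. This takes $\Ot(\sqrt r)$ time in total.
\end{enumerate}

\paragraph{Queries.}
To read the entry $(a,b)$ of $P$, walk from the root of the row tree of $a$ to the leaf $b$ and take the newest mark seen. It belongs to the last update that changed the entry, so by \eqref{eq:update} the answer is that update's $x(a)+y(b)$. If there is no mark, return the initial entry. This takes $O(\log n)$ time, including the one vector addition.

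To compute $d_G(s,t)$, choose an edge at $s$ and an edge at $t$. Their leaves, together with the maximal pieces containing neither edge, partition $G$. All but $O(\log n)$ of these pieces are roots, so Lemma~\ref{lem:dist} takes $\Ot(n/\sqrt r+\sqrt r)=\Ot(n/\sqrt r)$ time.

\paragraph{Finding the Sets $S_a$.}
We now come to the central step.

\begin{lemma}\label{lem:find}
For every $a\in\partial P$ and every hole $B$, the set $S_a\cap B$ is a cyclic interval of $B$. Given $x$ and $y$, all these intervals can be found in $\Ot(|\partial P|)$ total time.
\end{lemma}
\begin{proof}
The first claim is essentially from \cite{DPW}. Suppose $z_1,z_2,z_3,z_4$ lie on $B$ in this cyclic order, with $z_1,z_3\in S_a$ and $z_2,z_4\notin S_a$. Take old shortest paths from $v$ to $z_1$ and $z_3$, and from $a$ to $z_2$ and $z_4$. By Fact~\ref{fact:cross}, a path of the first pair, ending in some $b\in S_a$, meets a path of the second pair, ending in some $b'\notin S_a$. Swapping tails gives
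\[
d(a,b)+d(v,b')\le d(a,b')+d(v,b),
\]
that is, $g(a,b)\le g(a,b')$. This contradicts $g(a,b)>0\ge g(a,b')$.

For the second claim, partition the old DDG by Lemma~\ref{lem:blocks}. The terms $x(a)$ and $y(b)$ cancel in the Monge inequality, so every block is also a Monge block of $g$. Find the row maxima and row minima of $g$ in every block by Theorem~\ref{thm:SMAWK}. In $\Ot(|\partial P|)$ total time this gives, for every row $a$ and hole $B$, columns $b^+,b^-\in B$ that maximize and minimize $g(a,\cdot)$ on $B$.

If $g(a,b^+)\le 0$, then $S_a\cap B$ is empty. If $g(a,b^-)>0$, it is all of $B$. Otherwise $b^+\in S_a$ and $b^-\notin S_a$. Along each of the two ways around $B$ from $b^+$ to $b^-$, the members of $S_a$ then form a prefix, which we find by binary search.
\end{proof}

\paragraph{Finding the Monge Blocks.}
We now supply the deferred proof.

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
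Write $d=d_P$. Consider one of the $O(1)$ ordered pairs of holes $A=(a_0,\dots,a_{p-1})$ and $B=(b_0,\dots,b_{q-1})$, possibly equal. We give each entry $d(a_i,b_j)$ an integer label $\lambda(i,j)$, computable in $\Ot(1)$ time, such that
\begin{itemize}
\item[(i)] $\lambda$ is nondecreasing in $i$, is nonincreasing in $j$, and takes at most three values;
\item[(ii)] every product of two index intervals on which $\lambda$ is constant is a Monge block.
\end{itemize}

\emph{From labels to blocks.} Let $K$ be the least power of two with $K\ge p,q$. Start with the $K\times K$ square, and recursively split a square into quadrants unless $\lambda$ is constant on it. Squares are clipped to the matrix. By (i), constancy is tested at two corners, and by (ii) the final squares are Monge blocks. The squares of side $\ell$ lie on fewer than $2K/\ell$ antidiagonals. Along an antidiagonal, in the direction of increasing $i$, every label in one square is at most every label in the next. As there are only three values, at most two squares per antidiagonal are split. So each of the $O(\log n)$ side lengths contributes squares of total size $O(K)$.

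\emph{Labels for $A=B$.} List the hole from any vertex, with $b_j=a_j$, and let $\lambda(i,j)$ be the sign of $i-j$. Then (i) is clear. A product of intervals with constant label is a single diagonal entry, or else its two intervals are disjoint. In the latter case, for rows $i<i'$ and columns $j<j'$, the vertices $a_i,a_{i'},a_j,a_{j'}$ are in cyclic order. Fact~\ref{fact:cross} and swapping tails give
\[
d(a_i,a_{j'})+d(a_{i'},a_j)\le d(a_i,a_j)+d(a_{i'},a_{j'}),
\]
which is the Monge inequality with the columns reversed.

\emph{Labels for $A\ne B$.} Order $A$ and $B$ as in the rectangle of their cut. Let $\lambda(i,j)$ be the coordinate of $d(a_i,b_j)$ that belongs to this cut.

For the analysis only, glue infinitely many copies of the rectangle side by side into a strip. Number the copies of the vertices of $A$ and $B$ from left to right as $a_i$ and $b_j$, for $i,j\in\Z$. Let $L(i,j)$ be the distance from $a_i$ to $b_j$ in the strip.\footnote{Some cycle of $P$ separates the two faces and so has crossing number $\pm1$; hence the strip is connected. The minimum is attained: among the $a_i$--$b_j$ walks with least first coordinate, only finitely many have second coordinate below a given bound.} Translation gives $L(i+p,j+q)=L(i,j)$. The matrix $L$ is Monge: for $i<i'$ and $j<j'$, an $a_i$--$b_{j'}$ walk meets an $a_{i'}$--$b_j$ walk by Fact~\ref{fact:cross}, and we swap tails.

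For $0\le i<p$ and $0\le j<q$, the $a_i$--$b_{j+mq}$ walks in the strip correspond to the $a_i$--$b_j$ walks in $P$ with crossing number $m$, and have the same weights. Since a weight records $m$, the values $L(i,j+mq)$ for $m\in\Z$ are distinct. The least of them is $d(a_i,b_j)$. Hence
\begin{equation}\label{eq:label}
\lambda(i,j)\ \text{ is the unique $m$ that minimizes }\ L(i,j+mq)=L(i-mp,j).
\end{equation}
On a product of intervals where $\lambda=m$, the DDG equals the submatrix $L(i,j+mq)$ of $L$. This proves (ii).

For (i), use \eqref{eq:label} to define $\lambda$ on all of $\Z^2$. Then $\lambda(i+p,j)=\lambda(i,j)+1$ and $\lambda(i,j+q)=\lambda(i,j)-1$. In a Monge matrix with unique row minima, the position of the minimum is nondecreasing from row to row, since two minima in the opposite order would violate the Monge inequality. For fixed $j$, the matrix $(i,m)\mapsto L(i,j+mq)$ is Monge and has its row minima at $m=\lambda(i,j)$. For fixed $i$, the matrix $(j,m)\mapsto L(i+mp,j)$ is Monge and has its row minima at $m=-\lambda(i,j)$. This gives both monotonicity claims. Finally, for $0\le i<p$ and $0\le j<q$,
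\[
\lambda(0,0)-1=\lambda(0,q)\le\lambda(i,j)\le\lambda(p,0)=\lambda(0,0)+1.\qedhere
\]
\end{proof}

\paragraph{Persistence.}
Path copying \cite{DSST} suffices. The record of a piece holds the roots of its $O(\sqrt r)$ row trees and pointers to the records of its children. A version is a balanced binary tree over the records of the roots of $\mathcal R$, so any record is reached in $O(\log n)$ time. An update copies each node or record that it would change, along with its ancestors. This means $O(\log n)$ nodes of the top tree, $O(\log n)$ records, and $O(\log n)$ nodes in each of their row trees, for $\Ot(\sqrt r)$ time in total. Its time stamp is one more than that of the version it starts from. This completes the proof of Theorem~\ref{thm:inc}.

\appendix

\section{From Weight Decreases to Offline Updates}\label{app:offline}

\begin{theorem}\label{thm:offline}
Let $w_t$ be the original (scalar) weights after $t$ offline updates. With $\Ot(n)$ preprocessing time and $\Ot(\sqrt r)$ worst-case time per update, we can provide at each time $t$ a version of the structure of Theorem~\ref{thm:inc} for the weights $w_t$.
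\end{theorem}
\begin{proof}
Pad the sequence with empty updates, and let $N$ be the least power of two with $N\ge n$. Consider the time intervals $I_{j,m}=[m2^j,(m+1)2^j)$ for $m\ge0$ and $1\le 2^j\le N$. An arc is \emph{volatile} in such an interval $I$ if it is the subject of an update $t$ with $t-1,t\in I$. Let $w_I$ give volatile arcs weight $\infty$, and give every other arc the weight it has throughout $I$. Then $w_{\{t\}}=w_t$.

We build a version for every $w_I$. If $|I|=N$, we do so from scratch, in $\Ot(n)$ time. Otherwise $I$ is one half of its \emph{parent} interval $I'$. The weights $w_I$ and $w_{I'}$ differ only on the fewer than $2|I|$ arcs volatile in $I'$, where $w_{I'}$ is infinite. So we obtain the version for $I$ from that for $I'$ by weight decreases. In both cases the cost is $\Ot(|I|\sqrt r)$.

The $O(\log n)$ intervals $I_{j,0}$ and $I_{j,1}$ are an exception: we build their versions from scratch during preprocessing. For $m\ge2$, we spread the work for $I_{j,m}$ evenly over the times in $I_{j,m-2}$, counting time $0$ as preprocessing. The version for the parent, if there is one, is ready when this work starts. Indeed, it was either preprocessed or finished before time
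\[
(\lfloor m/2\rfloor-1)\,2^{j+1}\le (m-2)\,2^j .
\]
At any time one construction runs for each $j$, so an update costs $\Ot(\sqrt r)$. The version for $\{t\}$ is ready by time $t$.

It remains to evaluate $w_I$. At time $t$, the intervals under construction and their parents lie in $[t,t+3N]$. We keep $w_t$ in an array, and the next $3N$ updates in a balanced search tree ordered by arc and then by time. One predecessor search finds the last stored update to $e$ up to the end of $I$, if there is one, and this determines $w_I(e)$. The tree costs $\Ot(n)$ time to build and $O(\log n)$ time per update.
\end{proof}

Theorems~\ref{thm:inc} and~\ref{thm:offline} together give Theorem~\ref{thm:DDG}. With $r=n$ they give Theorem~\ref{thm:APSP}, and with $r=\lceil n^{2\delta}\rceil$ they give Remark~\ref{rem:tradeoff}.

\section{FR-Dijkstra with Vector Weights}\label{app:FR}

Nothing in this appendix is new. We recall the argument of \cite{FR,KMNS} for Theorem~\ref{thm:FR}, so that the reader can check that it works in any totally ordered abelian group. Ties within a block go to the smallest index.

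\paragraph{Minima of Subrows.}
Fix a block $M$ and a dyadic interval $J$ of its columns. The best column in $J$ is a nondecreasing function of the row, so it is described by at most $|J|$ breakpoints. The left half of $J$ wins on a prefix of the rows. We find this prefix by binary search and splice the breakpoint lists of the two halves. Doing so bottom-up takes time near-linear in the size of $M$. Afterwards, the minimum of any row over any interval of columns is found in $\Ot(1)$ time.

\paragraph{The Search.}
When Dijkstra's algorithm settles a vertex $i$ at distance $\rho(i)$, it activates row $i$ in every block that has this row. In a block with an active row, the \emph{value} of column $j$ is the minimum of $\rho(i)+M(i,j)$ over the active rows, and the minimizing row is its \emph{owner}. Starting with the source settled, the algorithm repeatedly extracts a not yet extracted column of least value over all blocks. It settles the corresponding vertex at this value, unless that vertex is already settled. As weights are positive, the extracted values never decrease.

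Each block keeps, in a search tree, a partition of its columns into \emph{runs}, which are intervals with a common owner. An extracted column is a run by itself. Every other run is in a global heap, keyed by its least value, which is one subrow minimum. An extraction splits one run into at most three.

By the Monge inequality, owners are always nondecreasing from left to right. A newly activated row $i$ therefore takes a suffix of the columns owned by rows above it and a prefix of those owned by rows below it. (The first active row takes all columns.) Together these form an interval, which we find by binary search. It contains no extracted column $j$, since such a column has value at most $\rho(i)<\rho(i)+M(i,j)$. We make the interval a run, delete the runs inside it, and trim at most two others.

Each activation or extraction thus creates $O(1)$ runs. So $O(k)$ runs are ever created or deleted, at a cost of $\Ot(1)$ each, which proves Theorem~\ref{thm:FR}.

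\end{document}
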